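\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\Q}_p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fri}{\mathfrak i}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frr}{\mathfrak r}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frt}{\mathfrak t}
\newcommand{\frz}{\mathfrak z}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
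\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Map}{Map}

\title[Torsion over $p$-adic Lie extensions of local fields]{On the torsion of abelian varieties over $p$-adic Lie extensions of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Imai, an abelian variety with good reduction over a $p$-adic field $K$ has finitely many torsion points over $K(\mu_{p^\infty})$. We determine when such finiteness holds for an arbitrary abelian variety $A$ and an arbitrary $p$-adic Lie extension $L/K$, in particular when $L$ is generated by the $p$-power torsion of a second abelian variety $B$. Up to a finite extension, the answer is given by a linear condition on Hodge--Tate periods and a condition on determinants. All infinite $p$-primary torsion over $L$ is accounted for by a list of at most $2^r$ representations, where $r$ is the reductive rank of the inertia group of $L/K$. We make the answer explicit when $A$ is an elliptic curve and when $\dim B\le 2$.
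\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ and let $A$ be an abelian variety over $K$. By Mattuck's theorem \cite{Mattuck}, the group $A(K)_\tors$ is finite. Imai \cite{Imai} showed that it stays finite over $K(\mu_{p^\infty})$ if $A$ has good reduction. Finiteness statements of this kind supply the local input to control theorems in Iwasawa theory, and Imai's theorem has been extended several times. Coates, Sujatha and Wintenberger \cite{CSW} obtained a version for \'etale cohomology. Kubo and Taguchi \cite{KT} replaced the cyclotomic tower by the field obtained by adjoining all $p$-power roots of all elements of $K$. Ozeki \cite{Oz20} studied Lubin--Tate towers, where finiteness can fail. More recently, Ozeki and Yoshida \cite{OY} have analyzed the torsion acquired in an extension by separating it into ramified $p$-primary, unramified $p$-primary and prime-to-$p$ parts.

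The standard source of non-solvable towers is the field
\[
K_B=K(B[p^\infty])
\]
attached to a nonzero abelian variety $B$ over $K$. It is a \emph{$p$-adic Lie extension} of $K$, that is, a Galois extension whose group is a $p$-adic Lie group. This leads to the following question.

\begin{ques}\label{Q}
For which pairs $(A,B)$ is $A(K_B)_\tors$ finite? More generally, given a $p$-adic Lie extension $L/K$, for which $A$ is $A(L)_\tors$ finite?
\end{ques}

Ozeki took up this problem in \cite{Oz09}, where he treated abelian varieties $A$ with good ordinary reduction, and pairs of elliptic curves. As far as we know, no criterion has been available for a general pair. We answer both parts of Question~\ref{Q} up to a finite extension, with no restriction on dimensions, on reduction types or on $p$.

\begin{defn}
We say that $A$ has \emph{potentially infinite torsion} over $L$ if $A(L')_\tors$ is infinite for some finite extension $L'/L$. We write $c(A/L)$ for the largest corank of $A(L')[p^\infty]$ as $L'$ runs over the finite extensions of $L$.
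\end{defn}

The largest corank is already attained over $L(A[2p])$ (Lemma~\ref{L:corank}).

Let $C$ be the completion of $\overline K=\Qbar$. Every $p$-adic Galois representation $V$ has a Sen operator $\Theta_V\in\End(V)\otimes C$. For the rational Tate module $V_pA$, this is the projector $\Theta_A$ onto the weight one summand of the Hodge--Tate decomposition. Let $\cP(V)\subset C$ be the $\Q_p$-span of the matrix entries of $\Theta_V$ in a $\Q_p$-basis of $V$. There is a similar finite-dimensional space $\cP(L)\subset C$ for each $p$-adic Lie extension $L/K$ (Definition~\ref{D:periods}), and $\cP(K_B)=\cP(V_pB)$. We write $G_L$ for the absolute Galois group of $L$ and $k_L$ for its residue field.

\begin{thm}[see Section~\ref{S:criterion}]\label{T:main}
Let $L/K$ be a $p$-adic Lie extension and let $A\ne0$. Enlarge $K$ so that the image of $G_K$ in $\GL(V_pA)$ has connected Zariski closure.
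\begin{enumerate}[label=(\alph*)]
\item If $k_L$ is infinite, then $A$ has potentially infinite torsion over $L$, and
\[
c(A/L)=\dim_{\Q_p}\{v\in V_pA:\ \Theta_A(v)\in V_pA\otimes\cP(L)\}.
\]
\item If $k_L$ is finite, then $A$ has potentially infinite torsion over $L$ if and only if $V_pA$ has a simple subrepresentation $W$ such that $\cP(W)\subset\cP(L)$ and $\det_EW$ has finite order on $G_L$. Here $E$ is the center of $\End_{G_K}(W)$.
\end{enumerate}
\end{thm}

When $L=K_B$, both the finiteness of $k_L$ and the condition on $\det_EW$ can be read off from Hodge--Tate weights and Frobenius eigenvalues (Theorem~\ref{T:pairs}).

Our second result shows that a given $L$ admits only finitely many sources of infinite $p$-primary torsion, however large $\dim A$ may be. Let $r(L)$ be the rank of the largest reductive quotient of the Lie algebra of the inertia group of $L/K$.

\begin{thm}[see Theorem~\ref{T:list} for a more detailed version]\label{T:intro-list}
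Let $L/K$ be a $p$-adic Lie extension with $k_L$ finite. There is an explicit set $\cS(L)$ of at most $2^{r(L)}$ simple representations of open subgroups of $G_K$ with the following property. An abelian variety $A$ has potentially infinite torsion over $L$ if and only if some member of $\cS(L)$ embeds in $V_pA$ over a finite extension of $K$.
\end{thm}

For $L=K_B$, the list contains $\Q_p$, $\Q_p(1)$ and the composition factors of $V_pB$ over a large enough field. In low dimension it contains nothing else, which gives the following.

\begin{thm}[see Section~\ref{S:low}]\label{T:intro-low}
Let $A\ne0$ be arbitrary, and let $B$ have dimension $1$ or $2$. Then $A$ has potentially infinite torsion over $K_B$ if and only if one of the following holds over all sufficiently large finite extensions of $K$:
\begin{enumerate}[label=(\alph*)]
\item the abelian part of the reduction of $B$ has positive $p$-rank;
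\item $A$ has bad reduction;
\item some composition factor of $V_pB$ embeds in $V_pA$.
\end{enumerate}
\end{thm}

This is false for threefolds $B$ (Example~\ref{E:threefold}). We also give the answer for an elliptic curve $A$ and an arbitrary $B$ (Theorem~\ref{T:elliptic}), and a bound for $\#A(L)_\tors$ that is uniform in $A$ (Theorem~\ref{T:uniform}). That bound is not effective, and we do not decide which members of $\cS(L)$ actually embed in the Tate module of some abelian variety.

Our main tool is Sen's description of the Lie algebra of inertia \cite{Sen73,Sen80}. The role of minuscule weights for Hodge--Tate modules with two weights was found by Serre \cite{Serre79}, and the count of weights in Proposition~\ref{P:weights} follows the arguments of Ribet \cite{Ribet} and Orr \cite{Orr} for Mumford--Tate groups. Over number fields, the question for pairs was answered under the Mumford--Tate conjecture by Achter, Duan and Wang \cite{ADW}. As in that paper, we use the fact that the vectors fixed by a normal subgroup form a subrepresentation. The local problem differs in two ways. Tate modules need not be semisimple. Also, the Galois image need not be open in its Zariski closure, and this is why the residue field and the determinant appear in Theorem~\ref{T:main}.

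Section~\ref{S:prelim} collects what we need on Sen's operator, characters and Lie algebras. Section~\ref{S:Lie} treats general $p$-adic Lie extensions, and Section~\ref{S:pairs} specializes to $K_B$. The explicit cases and the uniform bound are in Section~\ref{S:applications}.

\section{Preliminaries}\label{S:prelim}

Representations are continuous and finite-dimensional over $\Q_p$, and a subscript $C$ denotes extension of scalars to $C$. For an algebraic extension $L/K$, let $I_L=G_L\cap I_K$ be the inertia subgroup of $G_L$. Let $q=\#k_K$, and let $\chi$ be the cyclotomic character. Whenever we replace $K$ by a finite extension $K'$, we also replace $L$ by $LK'$.

If $\rho\colon G_K\to\GL(V)$ is a representation and $N\subset G_K$ is a closed subgroup, we write $V^{[N]}$ for the space of vectors fixed by an open subgroup of $N$. It is the subspace killed by $\Lie\rho(N)$. The group $N$ acts on it through a finite quotient, and it is $G_K$-stable when $N$ is normal in $G_K$.

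\subsection{Reminders on Sen's operator}

Let $\rho\colon J\to\GL(V)$ be a representation of an open subgroup $J$ of $I_K$. Sen \cite{Sen80} attaches to it an operator $\Theta_V\in\End(V)_C$. This operator is functorial in $V$, is unchanged when $J$ is shrunk, and acts on sums, duals and tensor products as an element of a Lie algebra does. We normalize it to be $1$ on $\Q_p(1)$. The representation is Hodge--Tate exactly when $\Theta_V$ is semisimple with integer eigenvalues.

\begin{thm}[Sen]\label{T:Sen}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\Lie\rho(J)$ is the smallest $\Q_p$-subspace $S\subset\End(V)$ with $\Theta_V\in S_C$.
\item Suppose that $V$ is Hodge--Tate, and let $H$ be the Zariski closure of $\rho(J)$. Then $\Lie H=\Lie\rho(J)$, and $\Theta_V$ is the derivative of a cocharacter of $H_C$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), see \cite[Theorem 11]{Sen80}. For (b), see \cite{Sen73} and \cite[\S1]{Serre79}.
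\end{proof}

For a $p$-adic Lie extension $L/K$, let $\fri_L$ be the Lie algebra of the inertia subgroup of $\Gal(L/K)$. Every $\fri_L$-module integrates to a representation of an open subgroup of this inertia group, and hence of an open subgroup of $I_K$. The result is unique up to shrinking that subgroup.

\begin{lemma}\label{L:ThetaL}
There is a unique $\Theta_L\in(\fri_L)_C$ that acts on every $\fri_L$-module $V$ as $\Theta_V$. It lies in $S_C$ for no proper $\Q_p$-subspace $S\subset\fri_L$. If $L\subset L'$ are $p$-adic Lie extensions of $K$, then $\fri_{L'}\to\fri_L$ sends $\Theta_{L'}$ to $\Theta_L$.
\end{lemma}

\begin{proof}
This is also due to Sen; we recall the argument. By Ado's theorem, $\fri_L$ has a faithful module $V_0$. By Theorem~\ref{T:Sen}(a), $\Theta_{V_0}$ comes from a unique $\Theta_L\in(\fri_L)_C$, and this element lies in no proper rational subspace. For any module $V$, the operator $\Theta_{V_0}\oplus\Theta_V$ also comes from an element of $(\fri_L)_C$, which must be $\Theta_L$. The last assertion follows from uniqueness.
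\end{proof}

\begin{defn}\label{D:periods}
The \emph{period space} $\cP(L)\subset C$ is the image of the injective $\Q_p$-linear map $\fri_L^*\to C$, $f\mapsto f(\Theta_L)$.
\end{defn}

If $L$ is the field cut out by $V$, then the matrix entries span $\fri_L^*$, so $\cP(L)=\cP(V)$.

\begin{prop}\label{P:periods}
For every representation $V$ of $G_K$ and every $p$-adic Lie extension $L/K$,
\[
V^{[I_L]}=\{v\in V:\ \Theta_V(v)\in V\otimes\cP(L)\}.
\]
In particular, $I_L$ acts on $V$ through a finite group if and only if $\cP(V)\subset\cP(L)$.
\end{prop}

\begin{proof}
Let $L'$ be the compositum of $L$ with the field cut out by $V$, and let $\frn$ be the kernel of the surjection $\fri_{L'}\to\fri_L$. Then $\frn$ is the Lie algebra of the image of $I_L$ in $\Gal(L'/K)$, so $V^{[I_L]}$ is the subspace killed by $\frn$.

By Lemma~\ref{L:ThetaL}, evaluation at $\Theta_{L'}$ is an isomorphism $\fri_{L'}^*\to\cP(L')$ that carries the annihilator of $\frn$ onto $\cP(L)$. For $v\in V$ and $\phi\in V^*$, it carries the functional $X\mapsto\phi(Xv)$ to $\phi(\Theta_Vv)$. Hence $\phi(\frn v)=0$ if and only if $\phi(\Theta_Vv)\in\cP(L)$. Now let $\phi$ vary.
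\end{proof}

\subsection{Crystalline characters}\label{S:characters}

Let $M\subset\Qbar$ be a finite extension of $\Q_p$, and let $\psi\colon G_K\to M^\times$ be a crystalline character. The Sen operator of the representation $M$ is an element of $M\otimes_{\Q_p}C$. For $\gamma\in G_{\Q_p}$, let $n_\psi(\gamma)\in\Z$ be its image under $x\otimes y\mapsto\gamma(x)y$. We call the function $n_\psi$ the \emph{signature} of $\psi$. It satisfies $n_{\gamma_0\psi}(\gamma)=n_\psi(\gamma\gamma_0)$.

Let $\alpha_\psi\in M^\times$ be the scalar by which the linear Frobenius acts on the contravariant crystalline module of $\psi$. The \emph{type} of $\psi$ is
\[
t(\psi)=(n_\psi,\alpha_\psi)\ \in\ \Map(G_{\Q_p},\Q)\times(\Qbar^\times\otimes\Q).
\]
The target is a $\Q$-vector space, whose second factor we write multiplicatively. The map $t$ is a homomorphism that does not depend on $M$, and $t(\chi)=(1,q)$.

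By Theorem~\ref{T:Sen}(a), $n_\psi=0$ if and only if $\psi(I_K)$ is finite. For a crystalline character, this means that $\psi$ is unramified, and then $\alpha_\psi^{\pm1}$ is the value of $\psi$ at a Frobenius element. Consequently,
\begin{equation}\label{E:type}
t(\psi)\text{ is trivial}\iff\psi\text{ has finite order}.
\end{equation}

\subsection{Modules with two weights}\label{S:weights}

Let $\fri$ be a finite-dimensional Lie algebra over $\Q_p$, and let $\Theta\in\fri_C$ lie in no proper rational subspace. Let $\cS$ be the set of isomorphism classes of simple $\fri$-modules on which $\Theta$ acts as an idempotent. Every simple module factors through the largest reductive quotient $\frr=\fri/[\fri,\rad\fri]$ \cite[I, \S\S5--6]{Bourbaki}. For $W\in\cS$, let $m_W$ be the Schur index of the division algebra $\End_\fri(W)$. Each irreducible constituent of $W_C$ occurs with multiplicity $m_W$.

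Let $\frh$ be the image of $\fri$ in the endomorphisms of a finite direct sum of members of $\cS$. It is a quotient of $\frr$. Choose a Cartan subalgebra $\frt\subset\frh$ over $\Q_p$. Let $\Pi$ be the group of permutations of $\frt_C$ generated by the Weyl group and by the group $\Aut(C/\Q_p)$ of all field automorphisms of $C$ over $\Q_p$.

\begin{prop}\label{P:weights}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There is a $\Pi$-orbit $\Omega$ that spans $\frt_C$ and contains a conjugate of the image of $\Theta$. If $W\in\cS$ factors through $\frh$, then every weight of $W_C$ takes values in $\{0,1\}$ on $\Omega$.
\item For such $W$, each irreducible constituent of $W_C$ is minuscule: its weights form one Weyl orbit, each with multiplicity one. Distinct such $W$ have no weight in common.
\item We have $\sum_{W\in\cS}(\dim W)/m_W\le2^{\rank\frr}$.
\end{enumerate}
\end{prop}

\begin{proof}
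(a) The image of $\Theta$ in $\frh_C$ is semisimple, so an inner automorphism carries it to some $\theta_0\in\frt_C$. Put $\Omega=\Pi\theta_0$. Inner automorphisms and field automorphisms both preserve the property of acting on $W_C$ as an idempotent. This proves the assertion about weights.

Write $\frh_C=\frz\oplus\bigoplus_i\frs_i$, with $\frz$ central and each $\frs_i$ simple, and write $\frt_C=\frz\oplus\bigoplus_i\frt_i$ accordingly. The $\frt_i$ are irreducible, nontrivial and pairwise non-isomorphic modules for the Weyl group. So the span of $\Omega$ has the form $\frz'\oplus\bigoplus_{i\in I}\frt_i$ with $\frz'\subset\frz$. The ideal it generates is $\frz'\oplus\bigoplus_{i\in I}\frs_i$. This ideal is stable under $\Aut(C/\Q_p)$, whose fixed field is $\Q_p$, so it is defined over $\Q_p$. It contains the image of $\Theta$, and is therefore all of $\frh_C$. Thus $\Omega$ spans $\frt_C$.

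(b) Every root $\beta$ is nonzero at some point of $\Omega$. Hence $\lambda$, $\lambda+\beta$ and $\lambda+2\beta$ cannot all be weights of $W_C$. It follows that $|\langle\lambda,\beta^\vee\rangle|\le1$ for all weights $\lambda$ and all roots $\beta$. This implies that the constituents are minuscule \cite[VIII, \S7.3]{Bourbaki}. A minuscule module is determined by any one of its weights, and non-isomorphic simple modules over $\Q_p$ have no common constituent over $C$.

(c) Given a finite subset of $\cS$, use its direct sum to define $\frh$. A weight is determined by its values on a basis of $\frt_C$ contained in $\Omega$. So at most $2^{\dim\frt}\le2^{\rank\frr}$ weights occur. By (b), each $W$ has exactly $(\dim W)/m_W$ distinct weights, and none is shared with another member.
\end{proof}

\section{Torsion points over $p$-adic Lie extensions}\label{S:Lie}

\subsection{Torsion points and Galois representations}\label{S:Tate}

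We use the following standard facts about an abelian variety $A$ over $K$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $V_pA$ is Hodge--Tate, and $\Theta_A$ is an idempotent of rank $\dim A$ \cite{Fontaine}.
\item\label{F2} After a finite extension of $K$, the variety $A$ has split semistable reduction. Its prime-to-$p$ torsion is then tamely ramified, and $V_pA$ has a filtration with successive quotients $\Q_p(1)^s$ (a subrepresentation), $V_pA'$ and $\Q_p^s$. Here $s$ is the toric rank, and $A'$ has good reduction and lifts the abelian part of the reduction of $A$ \cite{SGA7,CI}.
\item\label{F3} In this situation $V_pA$ is semistable and $V_pA'$ is crystalline \cite{CI}. The linear Frobenius on the contravariant crystalline module of $V_pA'$ is induced by the Frobenius endomorphism of the reduction. It is therefore semisimple, and its eigenvalues are algebraic with all complex absolute values equal to $q^{1/2}$.
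\end{enumerate}
The three quotients in \ref{F2} have no Frobenius eigenvalue in common. So the linear Frobenius is semisimple on the whole semistable module of $V_pA$.

For the rest of this section, $L/K$ is a $p$-adic Lie extension.

\begin{lemma}\label{L:corank}
We have $c(A/L)=\dim(V_pA)^{[G_L]}$, and this corank is attained over $L(A[2p])$. If $k_L$ is infinite, then $(V_pA)^{[G_L]}=(V_pA)^{[I_L]}$.
\end{lemma}

\begin{proof}
The corank of $A(L')[p^\infty]$ is $\dim(V_pA)^{G_{L'}}$, which gives the formula. On the saturated sublattice $T_pA\cap(V_pA)^{[G_L]}$, the group $G_{L(A[2p])}$ acts by automorphisms of finite order that are congruent to $1$ modulo $2p$. Such automorphisms are trivial.

If $k_L$ is infinite, then $\Gal(k_L/k_K)$ is an infinite procyclic $p$-adic Lie group. So $k_L$ contains the $\Z_p$-extension of $k_K$, and $G_L/I_L$ has order prime to $p$. The images of $G_L$ and $I_L$ in $\GL(V_pA)$ therefore have the same Lie algebra.
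\end{proof}

\begin{lemma}\label{L:prime-to-p}
Let $A\ne0$. The prime-to-$p$ torsion of $A$ is infinite over some finite extension of $L$ if and only if $k_L$ is infinite.
\end{lemma}

\begin{proof}
Each finite extension of $L$ lies in $LK'$ for some finite $K'/K$. So we may enlarge $K$, assume that $A$ is semistable, and consider $A(L)$ itself.

Suppose that $k_L$ is finite. Replacing $K$ by a finite subextension of $L$, we may assume that $L/K$ is totally ramified and pro-$p$. By \ref{F2}, every point of $A(L)$ of order prime to $p$ is then $K$-rational, and $A(K)_\tors$ is finite.

Suppose that $k_L$ is infinite. It contains the extension $k_n$ of $k_K$ of degree $p^n$ for every $n$. The identity component $\mathcal A$ of the special fiber of the N\'eron model is a nonzero semiabelian variety. We have $\#\mathcal A(k_n)=\prod_j(\alpha_j^{p^n}-1)$, where each Frobenius eigenvalue $\alpha_j$ has complex absolute value $q^{1/2}$ or $q$. The logarithm of this number grows like $p^n$. Its $p$-adic valuation is $O(n)$, since no $\alpha_j$ is a root of unity. So the prime-to-$p$ part of $\mathcal A(k_n)$ has unbounded order. It lifts to $A(L)_\tors$ by Hensel's lemma.
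\end{proof}

\subsection{The finiteness criterion}\label{S:criterion}

\begin{lemma}\label{L:simple}
Let $W$ be a simple representation of $G_K$ whose image has connected Zariski closure, and let $E$ be the center of $D=\End_{G_K}(W)$. Then $G_L$ acts on $W$ through a finite group if and only if $\cP(W)\subset\cP(L)$ and $\det_EW$ has finite order on $G_L$.
\end{lemma}

\begin{proof}
The conditions are necessary by Proposition~\ref{P:periods}. Assume that they hold, and let $\frn\subset\mathfrak g$ be the Lie algebras of the images of $G_L$ and $G_K$ in $\GL(W)$.

By Proposition~\ref{P:periods}, the image of $I_L$ is finite. Since $G_L$ is normal and $G_K/I_K$ is abelian, we have $[G_K,G_L]\subset I_L$. Hence $\frn$ is central in $\mathfrak g$. By connectedness, the commutant of $\mathfrak g$ is $D$, so $\frn\subset D$. As $\frn$ also commutes with $D$, it lies in $E$.

The derivative of $\det_E$ sends $z\in E$ to $(\dim_EW)z$, and by hypothesis it vanishes on $\frn$. Therefore $\frn=0$.
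\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (a) follows from Lemmas~\ref{L:corank} and~\ref{L:prime-to-p} and Proposition~\ref{P:periods}.

If $k_L$ is finite, the same two lemmas show that $A$ has potentially infinite torsion if and only if $(V_pA)^{[G_L]}\ne0$. This space is $G_K$-stable. So it is nonzero exactly when $G_L$ acts through a finite group on some simple subrepresentation of $V_pA$. Now apply Lemma~\ref{L:simple}.
\end{proof}

\subsection{The exceptional representations}

\begin{defn}
Let $\cS(L)$ be the set of isomorphism classes of simple $\fri_L$-modules on which $\Theta_L$ acts as an idempotent. A member $W$ is \emph{balanced} if $\dim W=2\rank\Theta_W$.
\end{defn}

Put $J_L=G_K$ if $k_L$ is finite, and $J_L=I_K$ otherwise. In the first case the inertia group is open in $\Gal(L/K)$. So in both cases an $\fri_L$-module defines a representation of an open subgroup of $J_L$. We say that it \emph{occurs} in $V_pA$ if it admits an injection into $V_pA$ that is equivariant for some open subgroup of $J_L$.

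\begin{thm}\label{T:list}
We have
\begin{equation}\label{E:bound}
\sum_{W\in\cS(L)}\frac{\dim W}{m_W}\le2^{r(L)}.
\end{equation}
For an abelian variety $A$ over $K$, we have $c(A/L)>0$ if and only if some member of $\cS(L)$ occurs in $V_pA$. When $k_L$ is finite, this holds if and only if $A$ has potentially infinite torsion over $L$.
\end{thm}

\begin{proof}
The inequality is Proposition~\ref{P:weights}(c).

Suppose that $V_0=(V_pA)^{[G_L]}$ is nonzero. After enlarging $K$, the image of $G_K$ in $\GL(V_0)$ is torsion-free. Then $G_L$ acts trivially, and $V_0$ is a representation of $\Gal(L/K)$. Let $W\subset V_0$ be a simple $\fri_L$-submodule. The element $\Theta_L$ acts on $W_C$ by the restriction of $\Theta_A$. So $W\in\cS(L)$ by \ref{F1}, and $W$ occurs in $V_pA$.

Conversely, an open subgroup of $J_L\cap G_L$ acts trivially on each member of $\cS(L)$. If one of them occurs in $V_pA$, then $c(A/L)>0$ by Lemma~\ref{L:corank}. The last assertion follows from Lemma~\ref{L:prime-to-p}.
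\end{proof}

\begin{remark}
Equality can hold in \eqref{E:bound} for every value of $r(L)$. Let $L$ be a Lubin--Tate tower over $K$, so that $\fri_L=K$ and $r(L)=[K:\Q_p]$. Then $\Theta_L$ is a primitive idempotent of $K\otimes_{\Q_p}C$. For each set $\Psi$ of embeddings $K\to C$, the character $\sum_{\tau\in\Psi}\tau$ of $\fri_L$ and all its conjugates take the value $0$ or $1$ at $\Theta_L$. This gives $2^{r(L)}$ weights.
\end{remark}

\begin{prop}\label{P:balanced}
Suppose that $k_L$ is finite and $\mu_{p^\infty}\subset L$.
\begin{enumerate}[label=(\alph*)]
\item If $A$ does not have potentially good reduction, then $c(A/L)>0$.
\item If $A$ has potentially good reduction, then every member of $\cS(L)$ that occurs in $V_pA$ is balanced.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a), $\Q_p(1)$ occurs in $V_pA$ by \ref{F2}.

For (b), enlarge $K$ so that $A$ has good reduction and the member $W$ is a subrepresentation of $V_pA$ on which $G_L$ acts trivially. Put $d=\rank\Theta_W$. The character $\chi^{-d}\det W$ has signature zero, so it is unramified. It factors through $\Gal(L/K)$ and $k_L$ is finite, so it has finite order. Thus $\alpha_{\det W}$ is $q^d$ times a root of unity. By \ref{F3}, its absolute value is $q^{(\dim W)/2}$.
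\end{proof}

\begin{exa}
Let $L$ be $K(\mu_{p^\infty})$ or $K(K^{1/p^\infty})$. The Lie algebra of $\Gal(L/K)$ has the form $\Q_p(1)^n\rtimes\Q_p$. The subalgebra $\fri_L$ contains its derived algebra and maps onto the cyclotomic quotient. Hence $k_L$ is finite and $r(L)=1$, and \eqref{E:bound} gives $\cS(L)=\{\Q_p,\Q_p(1)\}$. Neither member is balanced. This recovers the theorems of Imai and of Kubo--Taguchi for abelian varieties.
\end{exa}

\section{Pairs of abelian varieties}\label{S:pairs}

We now take $L=K_B$ with $B\ne0$. By the Weil pairing, $L$ contains $\mu_{p^\infty}$. We say that $K$ is \emph{large enough} if $A$ and $B$ have split semistable reduction and the image of $G_K$ in $\GL(V_pA\oplus V_pB)$ has connected Zariski closure. This holds after a finite extension. Further finite extensions then change neither the subquotients of these representations nor the maps between them.

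\subsection{Determinants and the residue field}

Assume that $K$ is large enough, and let $V$ be a subquotient of $V_pA\oplus V_pB$. Each composition factor $U$ of $V$ is crystalline, by \ref{F2} and \ref{F3}. Let $E_U$ be the center of $\End_{G_K}(U)$. For an embedding $\tau\colon E_U\to\Qbar$ over $\Q_p$, put
\[
\psi_{U,\tau}=\tau\circ{\det}_{E_U}U.
\]
The signature of $\psi_{U,\tau}$ at $\gamma$ is the rank of $\Theta_U$ on $U\otimes_{E_U,\gamma\tau}C$. The second coordinate of its type is the determinant of the linear Frobenius on the $\tau$-part of the crystalline module of $U$.

\begin{defn}
Let $\cX(V)$ be the $\Q$-span of the types $t(\psi_{U,\tau})$, for all composition factors $U$ of $V$ and all $\tau$.
\end{defn}

\begin{lemma}\label{L:characters}
Let $G$ be the Zariski closure of the image of $G_K$ in $\GL(V)$. The $\psi_{U,\tau}$ generate a subgroup of finite index in the character group of $G_{\Qbar}$.
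\end{lemma}

\begin{proof}
Characters factor through the image of $G$ on the semisimplification of $V$. This image is connected and reductive. Restriction to its connected center $Z$ is an isomorphism on character groups tensored with $\Q$.

The representation $U\otimes_{E_U,\tau}\Qbar$ is isotypic, so $Z$ acts on it through one character, and $\psi_{U,\tau}|_Z$ is a positive power of that character. These characters of $Z$ generate its character group, because $Z$ acts faithfully on the semisimplification.
\end{proof}

\begin{thm}\label{T:pairs}
Suppose that $K$ is large enough and $A\ne0$.
\begin{enumerate}[label=(\alph*)]
\item The residue field of $K_B$ is infinite if and only if $\cX(V_pB)$ contains a nontrivial element of signature zero. In that case $A$ has potentially infinite torsion over $K_B$.
\item Otherwise, $A$ has potentially infinite torsion over $K_B$ if and only if $V_pA$ has a simple subrepresentation $W$ with
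\[
\cP(W)\subset\cP(V_pB)\qquad\text{and}\qquad\cX(W)\subset\cX(V_pB).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $H\subset G$ be the Zariski closures of the images of $I_K$ and $G_K$ in $\GL(V_pB)$. The subgroup $H$ is normal, and $\Lie H=\fri_L$ by Theorem~\ref{T:Sen}(b).

(a) Suppose that $\cX(V_pB)$ contains a nontrivial element of signature zero. Some positive multiple of it is the type of a product $\psi$ of powers of the $\psi_{U,\tau}$. Then $\psi$ is an unramified character of $\Gal(L/K)$, and it has infinite order by \eqref{E:type}. So $k_L$ is infinite.

Conversely, suppose that $k_L$ is infinite. Then $\dim G>\dim H$. A faithful representation of $G/H$ is an unramified representation in the tensor category generated by $V_pB$. The linear Frobenius is semisimple on its semistable module (Section~\ref{S:Tate}), so a Frobenius element of $G_K$ acts on it semisimply. This element generates a Zariski dense subgroup of the connected group $G/H$, which is therefore a torus. A nontrivial character of this torus gives an unramified character of $G_K$ of infinite order. Its type is nontrivial, has signature zero, and lies in $\cX(V_pB)$ by Lemma~\ref{L:characters}. The last assertion of (a) is Theorem~\ref{T:main}(a).

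(b) Suppose that $W$ satisfies both inclusions. By \eqref{E:type}, a positive power of each $\psi_{W,\tau}$ is a product of powers of the characters attached to $V_pB$. So $\det_{E_W}W$ has finite order on $G_L$, and Theorem~\ref{T:main}(b) applies.

Conversely, suppose that the torsion is potentially infinite. By Theorem~\ref{T:main}(b) and Lemma~\ref{L:simple}, there is a simple $W\subset V_pA$ on which $G_L$ acts through a finite group, and $\cP(W)\subset\cP(V_pB)$. The field $L'$ cut out by $V_pB\oplus W$ is finite over $L$, so its residue field is finite. Let $G'$ be the Zariski closure of $\Gal(L'/K)$. Since inertia is open in $\Gal(L'/K)$ and in $\Gal(L/K)$, Theorem~\ref{T:Sen}(b) gives
\[
\dim G'=\dim\fri_{L'}=\dim\fri_L=\dim G.
\]
Thus $G'\to G$ is an isogeny, and a positive power of each $\psi_{W,\tau}$ descends to $G$. By Lemma~\ref{L:characters}, $\cX(W)\subset\cX(V_pB)$.
\end{proof}

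\begin{cor}\label{C:residue}
Suppose that $K$ is large enough, and let $B'$ be attached to $B$ as in \ref{F2}.
\begin{enumerate}[label=(\alph*)]
\item If $V_pB'$ has a composition factor $U$ with $\dim U\ne2\rank\Theta_U$, then $K_B$ has infinite residue field. This is so whenever the reduction of $B'$ has positive $p$-rank.
\item If $B'$ is zero or has supersingular reduction, then $K_B$ has finite residue field.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Put $d=\rank\Theta_U$. The character $\chi^{-d}\det U$ is unramified, and it has infinite order by \ref{F3}. If the $p$-rank is positive, then $V_pB'$ has a nonzero unramified quotient, and we may take $d=0$.

(b) Every Frobenius eigenvalue of $V_pB$ is a power of $q^{1/2}$ times a root of unity. So the same holds for $\alpha_\psi$, where $\psi$ is any product of powers of the $\psi_{U,\tau}$. If $n_\psi=0$, then $\psi$ is unramified, so $\alpha_\psi$ is a $p$-adic unit and hence a root of unity. Now apply Theorem~\ref{T:pairs}(a).
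\end{proof}

\subsection{The exceptional representations of $K_B$}

The set $\cS(K_B)$ contains $\Q_p$, $\Q_p(1)$, and the composition factors of $V_pB$ as a module over $\fri=\fri_{K_B}$. We call these its \emph{obvious members}. Let $V^{\rm ss}$ be the direct sum of these composition factors.

\begin{lemma}\label{L:ss}
The largest reductive quotient $\frr$ of $\fri$ acts faithfully on $V^{\rm ss}$. Moreover, $r(K_B)\le\dim B+1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:Sen}(b), $\fri=\Lie H$ for a connected algebraic group $H\subset\mathrm{GSp}(V_pB)$. Write $H=M\ltimes R$, where $R$ is the unipotent radical. The kernel of the action of $\fri$ on $V^{\rm ss}$ is $\Lie R$.

The projection $H\to R/[H,R]$ is a homomorphism onto a unipotent group, so it kills every cocharacter. Its derivative therefore kills $\Theta_B$, and so it vanishes by Lemma~\ref{L:ThetaL}. Thus $\Lie R=[\fri,\Lie R]\subset[\fri,\rad\fri]$, and $\frr=\Lie M$. The rank of $M$ is at most that of $\mathrm{GSp}(V_pB)$.
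\end{proof}

\section{Applications}\label{S:applications}

\subsection{Abelian varieties with large inertia}

We say that a nonzero abelian variety $A$ has \emph{large inertia} if $\fri_{K_A}=\mathfrak{gsp}(V_pA)$.

\begin{prop}\label{P:large}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $B$ has large inertia, then $K_B$ has finite residue field and $\cS(K_B)=\{\Q_p,\Q_p(1),V_pB\}$.
\item If $A$ has large inertia, then for any $B$ we have $c(A/K_B)>0$ if and only if a composition factor of the $\fri_{K_B}$-module $V_pB$ is isomorphic to $V_pA$ on an open subgroup of $J_{K_B}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W_0\in\cS(K_B)$ be $V_pB$ in case (a), and $V_pA$ in case (b) when $c(A/K_B)>0$. In the second case, $V_pA$ does define a member of $\cS(K_B)$ by Theorem~\ref{T:list}, because it is simple on every open subgroup of $I_K$. In both cases $\frr$ maps onto $\mathfrak{gsp}(W_0)$, so it has a simple factor $\frs\cong\mathfrak{sp}(W_0)$.

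We claim that $W_0$ is the only member $U\in\cS(K_B)$ on which $\frs$ acts nontrivially. The standard module is the only nontrivial minuscule module of $\frs$. By Proposition~\ref{P:weights}(b), it follows that $U=W_0\otimes U'$ with $U'=\Hom_\frs(W_0,U)$. Then
\[
\Theta_U=\Theta_{W_0}\otimes1+1\otimes\Theta_{U'}.
\]
Both $0$ and $1$ are eigenvalues of $\Theta_{W_0}$, so $\Theta_{U'}$ and $1+\Theta_{U'}$ are both idempotent. This forces $\Theta_{U'}=0$. Hence $\fri$ acts trivially on $U'$, and $U\cong W_0$.

In case (a), the residue field is finite because the Lie algebra of $\Gal(K_B/K)$ lies in $\mathfrak{gsp}(V_pB)$. A member on which $\frs$ acts trivially factors through the cyclotomic quotient of $\fri$, so it is $\Q_p$ or $\Q_p(1)$.

In case (b), Lemma~\ref{L:ss} shows that $\frs$ acts nontrivially on some composition factor of $V_pB$, which must then be $W_0$. The converse follows from Theorem~\ref{T:list}.
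\end{proof}

\subsection{Low dimension abelian varieties}\label{S:low}

\begin{thm}\label{T:low}
If $\dim B\le2$, then every member of $\cS(K_B)$ is obvious.
\end{thm}

\begin{proof}
By Lemma~\ref{L:ss}, we may apply Proposition~\ref{P:weights} with $\frh=\frr$. We regard weights as functions $\Omega\to\{0,1\}$. The weights of $\Q_p$ and $\Q_p(1)$ are the constant functions $0$ and $1$.

Let $\Lambda$ be the set of weights of $V^{\rm ss}$. A polarization shows that $\Lambda$ is stable under $\lambda\mapsto1-\lambda$. Thus
\[
\Lambda=\{\lambda_1,\,1-\lambda_1,\,\lambda_2,\,1-\lambda_2\},
\]
where $\lambda_1=\lambda_2$ is allowed. Since $V^{\rm ss}$ is faithful, $\Lambda$ spans the dual of $\frt_C$, and so it separates the points of $\Omega$.

The permutation group that $\Pi$ induces on $\Omega$ therefore acts faithfully on $\Lambda$. It commutes with the fixed-point-free involution $\lambda\mapsto1-\lambda$, so it is a $2$-group. Since it is transitive on $\Omega$, and $(\lambda_1,\lambda_2)$ embeds $\Omega$ in $\{0,1\}^2$, we have $\#\Omega\in\{1,2,4\}$.

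Let $\mu$ be a nonconstant weight of a member of $\cS(K_B)$. If $\#\Omega=2$, then both nonconstant functions lie in $\Lambda$. If $\#\Omega=4$, write $\mu=e+a\lambda_1+b\lambda_2$. The four numbers $e$, $e+a$, $e+b$ and $e+a+b$ lie in $\{0,1\}$. If $ab\ne0$, then $a=b=1-2e$, so $e+a+b\in\{2,-1\}$, which is absurd. So $\mu\in\Lambda$ in this case too.

Every member of $\cS(K_B)$ thus shares a weight with an obvious member. We conclude by Proposition~\ref{P:weights}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:intro-low}]
Take $K$ large enough. If (a) holds, then the torsion is potentially infinite, by Corollary~\ref{C:residue}(a) and Theorem~\ref{T:pairs}(a).

Suppose that (a) fails. An abelian variety of dimension at most two and $p$-rank zero is supersingular, so $K_B$ has finite residue field by Corollary~\ref{C:residue}(b). Each of (b) and (c) then gives potentially infinite torsion, by Proposition~\ref{P:balanced}(a) and Theorem~\ref{T:list} respectively. Conversely, suppose that the torsion is potentially infinite and that $A$ has good reduction. Then a balanced member of $\cS(K_B)$ occurs in $V_pA$. By Theorem~\ref{T:low}, it is a composition factor of $V_pB$.
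\end{proof}

We next let $B$ be arbitrary and take $A$ to be an elliptic curve. If $A$ has supersingular reduction, then by \cite{Serre67} either $A$ has large inertia, or an open subgroup of $G_K$ acts on $V_pA$ through the multiplicative group of a quadratic extension $F$ of $\Q_p$. In the second case we say that $A$ has \emph{formal complex multiplication} by $F$.

Suppose that $U$ is a composition factor of $V_pB$ and that $F$ embeds in $E_U$. Let $a_\pm(U)$ be the multiplicities of the two embeddings $F\to C$ in the image of $\Theta_U$. Let $\alpha_\pm(U)$ be the determinants of the linear Frobenius on the two corresponding parts of the crystalline module of $U$.

\begin{thm}\label{T:elliptic}
Let $A$ be an elliptic curve. Suppose that $K$ is large enough and that $K_B$ has finite residue field. Then $A$ has potentially infinite torsion over $K_B$ in exactly the following cases:
\begin{enumerate}[label=(\alph*)]
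\item $A$ has multiplicative reduction.
\item $A$ has supersingular reduction and large inertia, and $V_pA$ is a composition factor of $V_pB$.
\item $A$ has supersingular reduction and formal complex multiplication by $F$, and $V_pB$ has a composition factor $U$ such that $F$ embeds in $E_U$, $a_+(U)\ne a_-(U)$, and $\alpha_+(U)/\alpha_-(U)$ is a root of unity.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{P:balanced} settles the multiplicative case. It also settles the ordinary case, since the composition factors of $V_pA$ then have dimension one. The case of large inertia is Proposition~\ref{P:large}(b).

Suppose that $A$ has formal complex multiplication by $F$, and let $\varepsilon\colon G_{\Q_p}\to\{\pm1\}$ be the character with kernel $G_F$. The representation $V_pA$ is simple. Over $\Qbar$ it is the sum of two characters, of types $\bigl((1\pm\varepsilon)/2,\,q^{1/2}\bigr)$. If $\cX(V_pA)\subset\cX(V_pB)$, then both characters have finite order on $G_{K_B}$. Together with Theorem~\ref{T:pairs}(b), this shows that the torsion is potentially infinite if and only if $\cX(V_pA)\subset\cX(V_pB)$. Since $\det V_pB=\chi^{\dim B}$, we have $(1,q)\in\cX(V_pB)$. So the condition is that $(\varepsilon,1)\in\cX(V_pB)$.

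If $F$ embeds in $E_U$, then the quotient of the two conjugates of $\det_FU$ has type
\begin{equation}\label{E:quotient}
\bigl((a_+(U)-a_-(U))\,\varepsilon,\ \alpha_+(U)/\alpha_-(U)\bigr)\in\cX(V_pB).
\end{equation}
Hence the conditions in (c) are sufficient.

Conversely, suppose that $(\varepsilon,1)\in\cX(V_pB)$. Then the signature of some $\psi_{U,\tau}$ is not orthogonal to $\varepsilon$ for the Haar measure on $G_{\Q_p}$. This signature is right invariant under $G_{\tau(E_U)}$, so $F\subset\tau(E_U)$. Its inner product with $\varepsilon$ is $\pm(a_+(U)-a_-(U))/[E_U:\Q_p]$, so $a_+(U)\ne a_-(U)$. By Theorem~\ref{T:pairs}(a), an element of $\cX(V_pB)$ is determined by its signature. Comparing \eqref{E:quotient} with $(\varepsilon,1)$ shows that $\alpha_+(U)/\alpha_-(U)$ is a root of unity.
\end{proof}

\begin{exa}\label{E:threefold}
Let $p\ge5$ be congruent to $3$ or $5$ modulo $7$, and let $B$ be the Jacobian of $y^2=x^7+1$. It has good reduction at $p$, and complex multiplication by $\Q(\zeta_7)$ with type $\Phi=\{1,2,3\}\subset(\Z/7)^\times$. Since $p$ is inert in $\Q(\zeta_7)$, the reduction is supersingular, so $K_B$ has finite residue field.

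The six translates of $\Phi$ are distinct. So $U=V_pB$ is simple over every finite extension of $\Q_p(\zeta_7)$, with $E_U=\Q_p(\zeta_7)$. This field contains the unramified quadratic extension $F$ of $\Q_p$. As $\Phi$ contains two squares and one non-square, $\{a_+(U),a_-(U)\}=\{2,1\}$. The quotient $\alpha_+(U)/\alpha_-(U)$ is a root of unity, by supersingularity.

Now let $A$ be any elliptic curve over $\Q_p$ with good supersingular reduction. Its Frobenius trace is zero, so over $F$ its formal group is the Lubin--Tate group with parameter $-p$ \cite{Honda}. By Theorem~\ref{T:elliptic}(c), $A$ has potentially infinite torsion over $K_B$, although none of the three conditions of Theorem~\ref{T:intro-low} holds. For elliptic curves with complex multiplication by $\Q(\sqrt{-7})$, this is the local form of an example over number fields \cite[\S5.2]{ADW}.
\end{exa}

\subsection{Uniform bounds}

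\begin{thm}\label{T:uniform}
Let $L/K$ be a $p$-adic Lie extension with $k_L$ finite and $\mu_{p^\infty}\subset L$. Suppose that $\cS(L)$ has no balanced member of dimension at most $2g$. Then $\#A(L)_\tors$ is bounded as $A$ runs over the $g$-dimensional abelian varieties over $K$ with potentially good reduction.
\end{thm}

By Proposition~\ref{P:large}(a), this applies to $L=K_B$ whenever $B$ has large inertia and $\dim B>g$.

\begin{proof}
Fix $n\ge3$ prime to $p$. The field $K$ has only finitely many extensions of each degree. So after one finite extension we may assume that $\mu_n\subset K$ and that all the varieties $A$ in question have rational $n$-torsion. They then have good reduction \cite{ST}. The prime-to-$p$ torsion of $A(L)$ injects into the group of $k_L$-points of the reduction, whose order is bounded by the Weil estimate.

Suppose that the $p$-primary torsion is unbounded. Choose $A_i$ such that $A_i(L)$ has a point of order $p^i$. There are only finitely many continuous homomorphisms $G_K\to\GL_{2g}(\Z/p^m)$ for each $m$. After passing to a subsequence, there is therefore a representation of $G_K$ on $T=\Z_p^{2g}$ such that, for each $m$, we have $T/p^m\cong A_i[p^m]$ for all large $i$. Each $T/p^m$ has a $G_L$-fixed element of order $p^m$, so $T^{G_L}\ne0$ by compactness.

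The variety $Z_i=(A_i\times A_i^\vee)^4$ has a principal polarization \cite{Zarhin}. With a choice of level $n$ structure, it defines an $\mathcal O_K$-point of the fine moduli scheme of principally polarized abelian schemes of dimension $8g$. The set of these points is compact. So we may assume that the $Z_i$ converge to a point, which corresponds to an abelian variety $Z$ over $K$ with good reduction.

The universal $p^m$-torsion is finite \'etale over the generic fiber of the moduli scheme. By Krasner's lemma, $Z_i[p^m]\cong Z[p^m]$ as Galois modules for all large $i$. Hence, for each $m$, the finite set of equivariant injections $T/p^m\to T_pZ/p^m$ is nonempty. These sets form an inverse system, so $T$ embeds in $T_pZ$.

Thus $V_pZ$ contains a nonzero representation of $\Gal(L/K)$ of dimension at most $2g$. A simple $\fri_L$-submodule of it belongs to $\cS(L)$, and it is balanced by Proposition~\ref{P:balanced}(b). This contradicts the hypothesis.
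\end{proof}

\end{document}
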